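\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\inte}{int}
\newcommand{\R}{\mathbb R}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Classification theorems for generating sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A convex body is a generating set if every nonempty intersection of its translates is one of its Minkowski summands. This is the standing hypothesis of the theory of strong convexity. We determine all generating polytopes in every dimension. We also prove that every centrally symmetric generating set is a direct sum of segments, planar bodies, and bodies that are both smooth and strictly convex. Explicit examples of the last kind join the ball to the cube.
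\end{abstract}

\maketitle

\section{Introduction}

By the colorful Carath\'eodory theorem of B\'ar\'any \cite{barany}, if each of $n+1$ sets in $\R^n$ has the origin in its convex hull, then so does some set formed by picking one point from each. Holmsen and Karasev \cite{hk} extended this theorem to the $K$-strongly convex hull of a set, which is the intersection of all translates of a convex body $K$ that contain it. They showed that no such extension holds for arbitrary $K$, and proved theirs under the following assumption.

\begin{definition}
A convex body $K\subset\R^n$ is a \emph{generating set} if for every nonempty set of the form $C=\bigcap_{t\in T}(K-t)$, where $T\neq\emptyset$, there is a compact convex set $D$ with $C+D=K$.
\end{definition}

The same assumption underlies the general theory of strong convexity \cite{bp}, and it guarantees that every diametrically complete set in a normed space with unit ball $K$ has constant width (see \cite{ms}). Further work on the Carath\'eodory number of strongly convex hulls can be found in \cite{bk,bui-h}.

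It is therefore a basic problem to find out which bodies are generating. The classical examples are ellipsoids, simplices, and all bodies of dimension at most two \cite[Section 3.2]{schneider}. Ivanov \cite{ivanov} gave a criterion for smooth bodies, which is satisfied by suitable perturbations of the ball. For polytopes the problem goes back to the 1974 paper of McMullen, Schneider and Shephard \cite{mss}, where it is shown that a centrally symmetric generating polytope is a direct sum of polygons and segments. Three-dimensional polytopes are treated in \cite{mss,bg}. Bui \cite{bui} confirmed a conjecture from \cite{mss}, and so characterized generating polytopes by a forbidden configuration of facet normals. As far as we know, there has been no list of the generating polytopes in dimension four or more, and no structure theorem beyond polytopes.

In this paper we solve the problem for all polytopes, and we determine the structure of all centrally symmetric generating sets. A \emph{direct sum} of convex bodies means an affine image of their Cartesian product under an invertible map. Intersections of translates of a product are computed factor by factor, so a direct sum is generating if and only if each factor is.

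The answer for polytopes depends only on their \emph{normals}, by which we mean the outer normal vectors of the facets, taken up to positive factors. A family of nonempty sets is \emph{laminar} if any two of its members are nested or disjoint. Given vectors $f_j$, we write $f_S=\sum_{j\in S}f_j$.

\begin{definition}
\label{definition:types}
A set of normals in $\R^n$ is of \emph{laminar type} if it has the form $\{f_S: S\in\mathcal L\}$. Here $f_0,\dots,f_n$ span $\R^n$ and satisfy
\[
\theta f_0+f_1+\dots+f_n=0\quad\text{for some } 0<\theta\le 1,
\]
and $\mathcal L$ is a laminar family of proper subsets of $\{0,\dots,n\}$ containing all singletons.

An element $u$ of a set of normals in $\R^m$ is \emph{free} if it is not a nonnegative combination of the others. To \emph{split} $u$, we choose linearly independent vectors $g_1,\dots,g_s\in\R^{m+s-1}$ with sum $u$, whose span meets $\R^m$ in the line $\R u$. We then replace $u$ by the vectors $g_S$, where $S$ runs over a laminar family of subsets of $\{1,\dots,s\}$ containing all singletons. (The family may contain the whole set, in which case $u$ survives.) A set of normals is of \emph{planar type} if it arises from the normals of a convex polygon by splitting at most two of its free normals.
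\end{definition}

\begin{theorem}
\label{theorem:polytopes}
A convex polytope is a generating set if and only if it is a direct sum of polytopes whose sets of normals are of laminar or planar type.
\end{theorem}

Neither type can be omitted. A set of laminar type has at most $2n$ elements, while a set of planar type may be arbitrarily large. On the other hand, for $n=3$ and $\theta<1$ no four of the vectors $f_0,f_1,f_2,f_3,f_0+f_1,f_0+f_1+f_2$ lie in a two-dimensional subspace, so this set is not of planar type.

Our second theorem has no regularity assumptions.

\begin{theorem}
\label{theorem:symmetric}
A centrally symmetric convex body is a generating set if and only if it is a direct sum of centrally symmetric bodies, each of which either has dimension at most two, or is a smooth and strictly convex generating set.
\end{theorem}

Here a boundary point is \emph{smooth} if it lies in only one supporting hyperplane, and a body is smooth if all its boundary points are. Thus, from dimension three on, a single singular point or a single boundary segment forces a symmetric generating set to decompose. A strictly convex body is generating if and only if a certain family of cones is convex (Proposition~\ref{proposition:criterion}), and we use this to show that all the bodies $\{x:\sum_i\cosh x_i\le c\}$ with $c>n$ are generating. Bodies that are neither polytopes nor centrally symmetric are not classified here.

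\medskip

We write $h_K$ for the support function of $K$, and $F(K,u)$ for the face on which $\langle\cdot,u\rangle$ is maximal. Both are additive under Minkowski addition. We use \cite{schneider} for this and other standard facts, such as Straszewicz's theorem that every extreme point is a limit of exposed points.

\medskip

{\em Outline of the paper.} Theorem~\ref{theorem:polytopes} is proved in Section~\ref{section:polytopes}, apart from a proposition on truncations of a simplex, which is proved in Section~\ref{section:simplex}. In Section~\ref{section:symmetric} we prove Theorem~\ref{theorem:symmetric} by showing that the extreme normals of a symmetric generating set are closed under the constructions of projective geometry. The strict convexity of the smooth factors needs a separate argument, given in Section~\ref{section:strict}. Section~\ref{section:examples} contains the smooth examples and two questions.

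\section{Proof of Theorem~\ref{theorem:polytopes}}
\label{section:polytopes}

A \emph{circuit} in a family of vectors is a nontrivial linear dependence with minimal support. Equivalently, it is the only dependence on its support, up to a factor. A circuit is \emph{positive} if its nonzero coefficients are positive. We call it a \emph{crossing} if it has at least two positive and at least two negative coefficients. We rely on the following known result.

\begin{theorem}[\cite{mss,bui}]
\label{theorem:bui}
A polytope with nonempty interior in $\R^n$ is a generating set if and only if no $n+1$ of its normals are in conical position. The latter means that they lie in an open linear halfspace and none of them is a nonnegative combination of the others.
\end{theorem}

This condition says precisely that the normals have no crossing. Indeed, $n+1$ vectors in conical position support a circuit, which must be a crossing. Conversely, the support of a crossing extends to a spanning set of $n+1$ normals. This set has no other dependence, so it is in conical position.

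We first check that the two types have no crossing. Call an element of a member $S$ of a laminar family \emph{private} if it belongs to no member properly contained in $S$.

\begin{lemma}
\label{lemma:laminar}
Every circuit among the indicator functions $\mathbf 1_S$ of a laminar family expresses one member as a disjoint union of others. If the indicators are linearly independent, then each member $S$ has a private element $j_S$. In that case $\sum_S a_S\mathbf 1_S=v$ implies that $a_S=v(j_S)$ for maximal $S$, and $a_S=v(j_S)-v(j_{S'})$ otherwise, where $S'$ is the smallest member properly containing $S$.
\end{lemma}

\begin{proof}
A member without private elements is the disjoint union of the maximal members properly contained in it. If all members have private elements, then evaluation at $j_S$ gives $v(j_S)=\sum_{R\supseteq S}a_R$. This yields the formulas, and also linear independence. Applying this alternative to the support of a circuit proves the first assertion.
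\end{proof}

\begin{lemma}
\label{lemma:types}
Sets of laminar or planar type have no crossing.
\end{lemma}

\begin{proof}
For the laminar type, a circuit $\sum a_Sf_S=0$ means that $\sum a_S\mathbf 1_S=\gamma v$, where $v=(\theta,1,\dots,1)$. If $\gamma=0$, it is not a crossing by Lemma~\ref{lemma:laminar}. Otherwise we may assume $\gamma=1$. The indicators in the support are then independent, as the support carries only one dependence. By the formulas of Lemma~\ref{lemma:laminar}, $a_S<0$ is possible only when $j_S=0$, and this happens for at most one $S$.

The normals of a polygon have no crossing, since a crossing involves at least four vectors. A free normal stays free when another normal $u$ is split, because a nonnegative combination of the $g_S$ that lies in $\R^m$ is a nonnegative multiple of $u$. So it remains to show that splitting a free normal $u$ creates no crossing.

Write a circuit of the new set as $r+\sum a_Sg_S=0$, where $r$ involves the old normals other than $u$. Then $\sum a_Sg_S=\gamma u$ for some $\gamma$. If $\gamma=0$, the circuit involves only old normals or only new ones, and is not a crossing. Otherwise we may assume $\gamma>0$. The $g_S$ in the support are independent, and Lemma~\ref{lemma:laminar} shows that all their coefficients equal $\gamma$. The dependence $r+\gamma u=0$ is a circuit of the old set, since a different dependence on its support would give one on the support of our circuit. As $u$ is free, this old circuit has at least two positive coefficients, and hence at most one negative coefficient. So the new circuit also has at most one.
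\end{proof}

For the converse we first split off a subspace spanned by the normals of a simplex. A related reduction to the normals of a product of simplices appears in \cite{bui-hadwiger}.

\begin{lemma}
\label{lemma:component}
Let $N$ be the set of normals of a polytope, and suppose it has no crossing. Let $X$ be the support of a positive circuit of the largest possible size, and put $E=\lin X$. Then $\lin(N\setminus E)\cap E=\{0\}$.
\end{lemma}

\begin{proof}
We must show that every dependence of $N\setminus E$ modulo $E$ is a true dependence. The normals of a polytope have a dependence with all coefficients positive. Hence every dependence modulo $E$ is a difference of two nonnegative ones, and each of these is a sum of positive circuits modulo $E$. So let $w=\sum_{y\in Y}a_yy\in E$ come from a positive circuit modulo $E$. Note that $|Y|\ge2$.

Suppose $w\ne0$. Then $w$ is a positive combination of a nonempty proper subset $A\subset X$. As $A$ is independent, this gives a circuit on $Y\cup A$, with one sign on $Y$ and the other on $A$. Therefore $|A|=1$. But then $-w$ is a positive combination of $X\setminus A$, and $Y\cup(X\setminus A)$ supports a positive circuit larger than $X$, a contradiction.
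\end{proof}

\begin{proposition}
\label{proposition:simplex}
Let $N$ be a finite set of normals without crossings. Suppose it contains vectors $e_0,\dots,e_n$ that span $\R^n$ and have sum zero. Then $N$ is of laminar or planar type.
\end{proposition}

We postpone the proof of this proposition to the next section.

\begin{proof}[Proof of Theorem~\ref{theorem:polytopes}]
The listed polytopes are generating by Theorem~\ref{theorem:bui} and Lemma~\ref{lemma:types}. Conversely, let $N$ be the set of normals of a generating polytope, and take $E$ from Lemma~\ref{lemma:component}. If $E\ne\R^n$, then $N$ lies in the union of two complementary subspaces. The polytope is then a direct sum of two generating polytopes, and we use induction on the dimension. If $E=\R^n$, we rescale the vectors of $X$ to have sum zero and apply Proposition~\ref{proposition:simplex}.
\end{proof}

\section{Proof of Proposition~\ref{proposition:simplex}}
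\label{section:simplex}

Put $I=\{0,\dots,n\}$. Every $x\in N$ can be written uniquely as $\sum_{i\in I}x_ie_i$ with $\min_i x_i=0$. We rescale $x$ so that its least positive coordinate is $1$, and put $S(x)=\{i:x_i>0\}$. If $x$ is not one of the $e_i$, then
\[
x-\sum_{i\in I}(x_i-1)e_i=0
\]
is a circuit with at least two positive coefficients. Hence at most one coordinate of $x$ exceeds $1$. We call its index the \emph{head} of $x$. The normals without a head are those of the form $e_S$.

We say that $y$ is a \emph{restriction} of $x$ if $S(y)\subseteq S(x)$ and $y$ is a positive multiple of $\sum_{i\in S(y)}x_ie_i$. Two normals $x,y$ are \emph{tangled} if $S(x)\cap S(y)\ne\emptyset$ and neither is a restriction of the other. No $e_i$ is tangled with any normal.

Let $x,y\in N\setminus\{e_0,\dots,e_n\}$ be distinct, and consider the points $p_i=(x_i,y_i)$ in the $(s,t)$-plane. All dependences among $x,y,e_0,\dots,e_n$ have the form
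\[
\alpha x+\beta y+\sum_{i\in I}(\gamma-\alpha x_i-\beta y_i)e_i=0.
\]
This is a circuit whenever the line $\alpha s+\beta t=\gamma$ passes through two distinct points $p_i$. For every such line the absence of crossings gives the following.

\begin{enumerate}
\item[(A)] If the slope is positive, the line does not strictly separate two of the points.
\item[(B)] If the slope is negative, then $p_i$ lies strictly above the line for at most one index $i$.
\end{enumerate}

\begin{lemma}
\label{lemma:pairs}
Let $x,y\in N$, and put $S=S(x)$, $T=S(y)$.
\begin{enumerate}
\item If $S\cap T=\emptyset$, then $x$ and $y$ do not both have heads.
\item If $x,y$ are tangled, then there are exactly three distinct points among the $p_i$.
\item If $x,y$ are tangled and neither has a head, then $S\cup T=I$.
\item If $x,y$ are tangled, one of them has no head, and $S\cup T=I$, then $|S\cap T|=1$.
\end{enumerate}
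\end{lemma}

\begin{proof}
For (1), apply (B) to the line through $(1,0)$ and $(0,1)$. Now let $x,y$ be tangled, so that some $p_i$ lies in the open positive quadrant.

Suppose first that $S\cup T\ne I$. Then the origin is one of the points, and we apply (A) to the lines joining it to points of the open quadrant. It follows that the two positive semiaxes cannot both contain points $p_i$. If exactly one of them does, then all points of the open quadrant lie on one line through the origin, and one normal is a restriction of the other. Hence $S=T$, and since $x\ne y$, at least one of the two has a head. This proves (3). If only one index is a head, the distinct points are the origin, $(1,1)$, and the point of that index. If there are two different heads, their points are strictly separated by the diagonal. By (A) the point $(1,1)$ is then absent, and again there are three points.

Suppose now that $S\cup T=I$. Then the origin is absent and both positive semiaxes contain points. Let $(s_0,0)$ and $(0,t_0)$ be those nearest to the origin. If $s_0=1$ or $t_0=1$, then every point different from these two lies strictly above the line through them. By (B) there are exactly three distinct points, and $|S\cap T|=1$. This covers (4). If $s_0,t_0>1$, these two points belong to the heads, and all the others equal $(1,1)$.
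\end{proof}

\begin{lemma}
\label{lemma:blocks}
Suppose $N$ contains a tangled pair. Then $I$ can be partitioned into three blocks, one of them a singleton, so that every normal either has constant coordinates on each block, or equals $e_R$ for a subset $R$ of a block.
\end{lemma}

\begin{proof}
We consider two cases.

\smallskip
\emph{Case 1: there is a tangled pair $x,y$ in which $x$ has a head $i$.} As blocks we take the three level sets of $x$, namely $\{i\}$, $M=\{j:x_j=1\}$ and $Z=\{j:x_j=0\}$. By Lemma~\ref{lemma:pairs}(2), every normal tangled with $x$ is constant on the blocks. In particular $y$ is.

Let $z$ be a normal that is not constant on the blocks, so it is not tangled with $x$. If $S(z)\subseteq Z$, then $z$ has no head by Lemma~\ref{lemma:pairs}(1). If $z$ is a restriction of $x$ with $S(z)\subseteq M$, it has no head either. In both cases $z$ has the required form. In the remaining cases $z$ has head $i$, we have $z_i=x_i$, and the nonempty set $M'=\{j:z_j=1\}$ is a proper subset or a proper superset of $M$. We show that this is impossible.

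We claim that $y$ and $z$ are tangled. Recall that $S(y)$ is a union of blocks, and that $S(z)$ contains $i$, meets $M$, and does not contain $Z$. If $S(y)$ were disjoint from $S(z)$, it would be disjoint from $S(x)$. If $y$ were a restriction of $z$, it would be a restriction of $x$. If $z$ were a restriction of $y$, we would have $y=x$. All three contradict the choice of $x$ and $y$.

Consequently $y$ is also constant on the level sets of $z$. One of these meets both $M$ and $Z$, so $y$ is constant on $M\cup Z$. Since $y\ne e_i$, we get $y=e_{M\cup Z}$. Lemma~\ref{lemma:pairs}(4), applied to $x,y$ and to $z,y$, now gives $|M|=|M'|=1$, a contradiction.

\smallskip
\emph{Case 2: no normal with a head belongs to a tangled pair.} By Lemma~\ref{lemma:pairs}, the supports of any tangled pair cover $I$ and share exactly one index. Fix such a pair $x=e_{A\cup\{k\}}$, $y=e_{B\cup\{k\}}$, and take $A$, $B$, $\{k\}$ as the blocks.

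A normal $z$ with a head is not a restriction of $x$ or $y$. So each of $S(x)$ and $S(y)$ would be contained in $S(z)$ or disjoint from it. This is impossible, as these two sets intersect and cover $I$. Hence every normal has the form $z=e_R$. Suppose $R$ is not contained in a block.

If $k\notin R$, then $R$ meets both $A$ and $B$, so $z$ is tangled with both $x$ and $y$. Therefore $R=A\cup B$. If $k\in R$, we may assume that $R$ meets $A$. We cannot have $R\supseteq S(y)$, because then $z$ and $x$ would be tangled and share two indices. So $z$ is tangled with $y$, which forces $R=A\cup\{k\}$. Either way, $z$ is constant on the blocks.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:simplex}]
Suppose first that there is no tangled pair. Then the supports of the normals form a laminar family containing the singletons. If no normal has a head, $N$ is of laminar type with $\theta=1$. Otherwise, by Lemma~\ref{lemma:pairs}(1), the supports of the normals with heads form a chain. Let $x$ have the largest of these supports, and number the indices so that its head is $0$. Every normal with a head is a restriction of $x$. So is every normal whose support contains $0$, since otherwise it would have $x$ as a restriction, and hence a head and a larger support. Thus every normal is a positive multiple of some $f_S$, where $f_0=x_0e_0$ and $f_j=e_j$ for $j\ne0$. This is the laminar type with $\theta=1/x_0$.

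Suppose now that there is a tangled pair, and take the blocks from Lemma~\ref{lemma:blocks}. The three vectors $e_A$, with $A$ a block, have sum zero and span a plane $U$. Let $\Phi$ consist of these three vectors together with $N\cap U$. Then $\Phi$ is the set of normals of a polygon. For each block $A$, the sets $R\subseteq A$ with $e_R\in N$ form a laminar family, by Lemma~\ref{lemma:pairs}(3). So $N$ is obtained from $\Phi$ by splitting the at most two vectors $e_A$ with $|A|\ge2$, and we only need to check that these are free in $\Phi$.

If one of them is not, then $e_A=\alpha u+\beta v$ with $\alpha,\beta>0$ and linearly independent $u,v\in\Phi$. If neither $u$ nor $v$ is the vector of a block, then $\sum_{j\in A}e_j-\alpha u-\beta v=0$ is a circuit of $N$, because $\lin\{e_j:j\in A\}\cap U=\R e_A$. If $u=e_{A'}$ for a block $A'$, then $v$ is not the vector of the third block, and
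\[
\sum_{j\in A}e_j-\alpha\sum_{j\in A'}e_j-\beta v=0
\]
is a circuit of $N$, because the $e_j$ with $j\in A\cup A'$ are independent. Both circuits are crossings, and this contradiction completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{theorem:symmetric}}
\label{section:symmetric}

Let $B=-B$ be a generating set in $\R^n$, where $n\ge3$, and let $B^\circ=\{u:h_B(u)\le1\}$ be its polar. Denote by $\Sigma$ the closure of the set of all real multiples of extreme points of $B^\circ$. Then $\Sigma$ spans $\R^n$, and
\begin{equation}
\label{eq:halfspaces}
B=\{x:\langle x,u\rangle\le h_B(u)\text{ for all }u\in\Sigma\}.
\end{equation}
An exposed point of $B^\circ$ is the outer normal at a smooth point of $B$. By Straszewicz's theorem, the normals at smooth points are therefore dense in $\Sigma$.

\begin{lemma}
\label{lemma:separate}
A hyperplane spanned by vectors of $\Sigma$ cannot strictly separate two outer normals at the same boundary point of $B$.
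\end{lemma}

\begin{proof}
Suppose $H=\lin\{v_1,\dots,v_{n-1}\}$, with $v_i\in\Sigma$, strictly separates two such normals $a$ and $b$. This persists under small perturbations, so we may assume that each $v_i$ is the normal at a smooth point $x_i$. Rescale $a$ so that $a+b\in H$. Replacing some pairs $(v_i,x_i)$ by $(-v_i,-x_i)$, we may assume that $a+b$ is a nonnegative combination of the $v_i$.

The set $C=\bigcap_i(B-x_i)$ contains the origin and lies in the halfspaces $\langle\cdot,v_i\rangle\le0$. Thus $h_C\ge0$ and $h_C(a+b)=0$. We have $h_B(a+b)=h_B(a)+h_B(b)$, and both $h_C$ and $h_B-h_C$ are subadditive, since $C$ is a summand of $B$. Hence $h_C(a)+h_C(b)=h_C(a+b)=0$, and so $h_C(a)=0$.

On the other hand, as $a\notin H$, there is a vector $w$ with $\langle w,a\rangle>0$ and $\langle w,v_i\rangle<0$ for all $i$. The points $x_i$ are smooth, so $\epsilon w\in C$ for small $\epsilon>0$. This gives $h_C(a)>0$, a contradiction.
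\end{proof}

\begin{lemma}
\label{lemma:closed}
If two subspaces spanned by vectors of $\Sigma$ intersect in a line, then this line is contained in $\Sigma$.
\end{lemma}

\begin{proof}
Since $\Sigma$ spans $\R^n$, the line is an intersection of hyperplanes spanned by vectors of $\Sigma$. Take $u$ on the line with $h_B(u)=1$. Suppose $u$ is the midpoint of distinct points $a,b\in B^\circ$. Then $a$ and $b$ are normals at any point of $F(B,u)$, and they are not on the line. One of the hyperplanes contains $u$ but not $a$, so it strictly separates $a$ from $b$, contrary to Lemma~\ref{lemma:separate}. Thus $u$ is an extreme point of $B^\circ$.
\end{proof}

The next step is a version of the classical construction of the M\"obius net.

\begin{lemma}
\label{lemma:net}
There is a decomposition $\R^n=E_1\oplus\dots\oplus E_m$ such that $\Sigma\subseteq E_1\cup\dots\cup E_m$, and every $E_l$ of dimension at least three is contained in $\Sigma$.
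\end{lemma}

\begin{proof}
We use coordinates with respect to a basis $e_1,\dots,e_n\in\Sigma$. Lemma~\ref{lemma:closed} shows that $\Sigma$ is closed under two operations.

\emph{Restriction.} Let $u\in\Sigma$, and let $J$ be a nonempty subset of its support. Then $\sum_{j\in J}u_je_j\in\Sigma$, because this vector spans the intersection of $\lin\{e_j:j\in J\}$ with $\lin(\{u\}\cup\{e_j:j\notin J\})$.

\emph{Gluing.} Let $e_k+u$ and $e_k+w$ belong to $\Sigma$, where $e_k,u,w$ have disjoint nonempty supports. Then $u,w\in\Sigma$ by restriction. Hence $e_k+u+w\in\Sigma$, because it spans $\lin\{e_k+u,w\}\cap\lin\{e_k+w,u\}$.

Join two indices by an edge if they form the support of a vector of $\Sigma$. Let the $E_l$ be the coordinate subspaces of the connected components of this graph. By restriction, every vector of $\Sigma$ lies in one of them.

Consider a component with at least three indices. Gluing along a spanning tree gives a vector of $\Sigma$ whose support is the whole component. We rescale the basis so that all its nonzero coordinates are $1$. Then each set $G_{ij}=\{t\ne0:e_i+te_j\in\Sigma\}$, for distinct $i,j$ in the component, contains $1$. For distinct $i,j,k$, gluing followed by restriction shows that
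\[
s\in G_{ij},\ t\in G_{ik}\quad\Longrightarrow\quad s/t\in G_{kj}.
\]
Taking $t=1$, we see that $G_{ij}$ does not depend on $i$. Since $G_{ji}=G_{ij}^{-1}$ and there are at least three indices, all these sets coincide, and they form a multiplicative group $G$. Moreover, for $s,t\in G$,
\begin{align*}
\lin\{e_i+e_k,\ e_j+e_k\}\cap\lin\{e_i,e_j\}&=\R(e_i-e_j),\\
\lin\{e_i+se_j+e_k,\ te_j-e_k\}\cap\lin\{e_i,e_j\}&=\R(e_i+(s+t)e_j).
\end{align*}
The first identity gives $-1\in G$, and then the second shows that $G\cup\{0\}$ is closed under addition. So $G$ contains all nonzero rationals. By gluing, $\Sigma$ contains every vector of $E_l$ with nonzero rational coordinates. As $\Sigma$ is closed, it contains $E_l$.
\end{proof}

The last ingredient is proved in the next section.

\begin{proposition}
\label{proposition:strict}
A smooth centrally symmetric generating set of dimension at least three is strictly convex.
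\end{proposition}

\begin{proof}[Proof of Theorem~\ref{theorem:symmetric}]
Bodies of dimension at most two are generating, so the listed direct sums are generating. Conversely, let $B$ be as above. After a linear transformation, the subspaces $E_l$ of Lemma~\ref{lemma:net} are mutually orthogonal. By \eqref{eq:halfspaces}, $B$ is then the product of centrally symmetric bodies $B_l\subset E_l$, and these are generating.

Let $\dim E_l\ge3$. Two different unit normals at a boundary point of $B_l$ would be strictly separated by a hyperplane $H$ of $E_l$. They would also be normals at one boundary point of $B$. But the sum of $H$ and the other subspaces $E_{l'}$ is a hyperplane spanned by vectors of $\Sigma$, which contradicts Lemma~\ref{lemma:separate}. So $B_l$ is smooth, and by Proposition~\ref{proposition:strict} it is strictly convex.
\end{proof}

\section{Proof of Proposition~\ref{proposition:strict}}
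\label{section:strict}

Let $B=-B$ be a smooth generating set in $\R^n$, where $n\ge3$. Whenever $C_z=B\cap(B-z)$ is nonempty, let $D_z$ be the compact convex set with $C_z+D_z=B$. Since $C_z\subseteq B$ and $-C_z=C_z+z$, we have
\begin{equation}
\label{eq:dz}
0\in D_z\quad\text{and}\quad -D_z=D_z-z.
\end{equation}

\begin{lemma}
\label{lemma:segment}
No segment of positive length is a summand of $B$.
\end{lemma}

\begin{proof}
Suppose that the vertical unit segment in $\R^{n-1}\times\R$ is a summand. Let $Z$ be the projection of $B$ to $\R^{n-1}$, and put $\phi(q)=\min\{t:(q,t)\in B\}$ for $q\in Z$. Then
\[
\{q\}\times[\phi(q),\phi(q)+1]\subseteq B\quad\text{for all }q\in Z.
\]
The function $\phi$ is bounded, convex and lower semicontinuous. Hence it is continuous in $\inte Z$ and on every segment in $Z$.

Let $x$ and $p$ be distinct exposed points of $Z$. Put $a=x-p$ and $\delta=\phi(x)-\phi(p)$, and for $q\in Z\cap(Z-a)$ put $g(q)=\phi(q+a)-\phi(q)-\delta$. We claim that
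\begin{equation}
\label{eq:gap}
|g(q)|\le\tfrac12\quad\Longrightarrow\quad g(q)=0.
\end{equation}

Let $z=(a,\delta+\frac12)$, and let $v$ be a horizontal vector exposing $x$ in $Z$. The face $F(B,v)$ is a vertical segment with lowest point $(x,\phi(x))$. The point $(p,\phi(p))$ belongs to $B$ and to $F(B,v)-z$. Therefore $F(C_z,v)$ lies on the vertical line over $p$, and its lowest point is $(p,\phi(p))$. Comparing the lowest points in $F(B,v)=F(C_z,v)+F(D_z,v)$, we obtain $(a,\delta)\in D_z$.

If $|g(q)|\le\frac12$, then $(q,\phi(q))\in C_z$. Adding $(a,\delta)$ gives $(q+a,\phi(q)+\delta)\in B$, that is, $g(q)\le0$. The same argument with $x$ and $p$ interchanged, applied at $q+a$, gives $g(q)\ge0$. This proves \eqref{eq:gap}.

The body $Z$ is smooth and has dimension at least two, so it is not a polytope and has infinitely many exposed points. We can thus choose $x$ and $p$ with $|a|$ and $|\delta|$ arbitrarily small. Fix $q_0\in\inte Z$, and choose them so that $q_0+a\in\inte Z$ and $|g(q_0)|\le\frac12$. Consider $\psi(t)=\phi(q_0+ta)$ on its interval of definition $[\alpha,\beta]$, where $\alpha<0$ and $\beta>1$. By \eqref{eq:gap} and continuity, $\psi(t+1)-\psi(t)=\delta$ for all $t\in[\alpha,\beta-1]$. A convex function with this property is affine.

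So the boundary of $B$ contains a segment whose projection is a whole chord of $Z$ through $q_0$. A supporting hyperplane at $(q_0,\phi(q_0))$ is not vertical and contains this segment. At an endpoint of the segment there is also a vertical supporting hyperplane, which contradicts smoothness.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:strict}]
Suppose $B$ is not strictly convex. Choose a face $F=F(B,u)$, $u\ne0$, of the least positive dimension $k$, and let $V$ be the $k$-dimensional linear subspace parallel to it. Let $z$ be a nonzero vector of $F-F$. Then $C_z$ meets $F$, so $h_{D_z}(u)=0$. As $\langle z,u\rangle=0$, it follows from \eqref{eq:dz} that $D_z\subseteq u^\perp$. Passing to faces in $B=C_z+D_z$, we get
\begin{equation}
\label{eq:face}
F=\bigl(F\cap(F-z)\bigr)+D_z.
\end{equation}
In particular $W=\lin D_z$ is a nonzero subspace of $V$. The orthogonal projection of $B$ to $W^\perp$ has an exposed point. The face of $B$ over that point lies in a translate of $W$ and has $D_z$ as a summand, so its dimension is $\dim W$. By the choice of $k$, we conclude that $D_z$ spans $V$.

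If $k=1$, then $D_z$ is a segment, contrary to Lemma~\ref{lemma:segment}. So $k\ge2$. From now on, boundaries and normals of sets parallel to $V$ are taken relative to $V$.

The face $F$ is strictly convex. Indeed, suppose $z\ne0$ is the difference of two points of $F(F,\omega)$, where $0\ne\omega\in V$. Then \eqref{eq:face} gives $h_{D_z}(\omega)=0$, and \eqref{eq:dz} gives $D_z\subseteq\omega^\perp$, although $D_z$ spans $V$.

Consequently, if $z$ is a longest vector of $F-F$ in its direction, then $F\cap(F-z)$ is a single point, and $D_z$ is a translate of $F$. By \eqref{eq:dz}, $F$ is centrally symmetric. Let $D$ be its translate centered at the origin. For every $x\in\partial D$ we may take $z=2x$, and we find that $D_{2x}=D+x$. Thus
\begin{equation}
\label{eq:allx}
B=C+D,\quad\text{where } C=(B+x)\cap(B-x)\text{ for every }x\in\partial D.
\end{equation}
The set $C$ does not depend on $x$, because $h_C=h_B-h_D$.

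We claim that $C$ contains no segment parallel to $V$. Suppose that $Q'=C\cap(p+V)$ contains one, and put $Q=B\cap(p+V)$. By \eqref{eq:allx}, we have $Q=Q'+D$ and $Q'=(Q+x)\cap(Q-x)$ for every $x\in\partial D$. Take $x$ parallel to the segment. Then the $k$-dimensional body $Q$ has a chord in this direction longer than $2|x|$, and so $Q'$ is $k$-dimensional.

Now take for $x$ a smooth point of $\partial D$, with unit normal $\nu$. The body $Q'$ is the intersection of its supporting halfspaces at smooth points, and $k\ge2$. So there is a smooth point $q\in\partial Q'$ whose unit normal $\omega$ differs from $\pm\nu$. One of the points $q\pm x$ lies in $\partial Q$, and after changing the signs of $x$ and $\nu$ we may assume it is $q+x$. A unit normal of $Q$ at $q+x$ is a normal of $Q'$ at $q$, so it equals $\omega$. Hence
\[
h_D(\omega)=h_Q(\omega)-h_{Q'}(\omega)=\langle x,\omega\rangle.
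\]
This means that $\omega=\nu$, a contradiction. The claim follows.

So $B=C+D$ is a direct sum of two bodies of positive dimension. Such a sum is not smooth, and the proof is complete.
\end{proof}

\section{Smooth generating sets other than ellipsoids}
\label{section:examples}

For a strictly convex body $K$ and $u\ne0$, let $x(u)$ be the only point of $F(K,u)$. The following criterion is close to those in \cite{bp,karasev}, and is analogous to Loeper's condition in optimal transport \cite{loeper}. We include the short proof.

\begin{proposition}
\label{proposition:criterion}
A strictly convex body $K$ is a generating set if and only if the cone
\[
L_z=\{u\ne0:x(u)+z\in K\}\cup\{0\}
\]
is convex for every $z\in\R^n$.
\end{proposition}

\begin{proof}
If $K\cap(K-z)$ is empty, then $L_z=\{0\}$. Otherwise $L_z$ is the zero set of the nonnegative function $h_K-h_{K\cap(K-z)}$, which is convex when $K$ is generating.

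Conversely, let all $L_z$ be convex, and let $C=\bigcap_{t\in T}(K-t)$ be nonempty. A limit of summands of $K$ is a summand, so we may assume that $T$ is finite. If $C$ has empty interior, it is a point by strict convexity, and there is nothing to prove. Otherwise take $u\ne0$ and $x\in F(C,u)$. Then $u=\sum_{t\in T}u_t$, where each $u_t$ is zero or a normal of $K$ at $x+t$. For $y\in C$ and $u_t\ne0$ we have $x(u_t)+(y-x)=y+t\in K$. So all $u_t$ belong to $L_{y-x}$, and hence so does $u$. Thus $C+x(u)-x$ is a translate of $C$ that contains $x(u)$ and lies in $K$. Such a translate exists for every boundary point of $K$, so $C$ is a summand by \cite[Theorem 3.2.2]{schneider}.
\end{proof}

The smooth factors in Theorem~\ref{theorem:symmetric} need not be close to ellipsoids.

\begin{proposition}
For every $c>n$, the smooth, strictly convex and centrally symmetric body
\[
K_c=\Bigl\{x\in\R^n:\sum_{i=1}^n\cosh x_i\le c\Bigr\}
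\]
is a generating set.
\end{proposition}

\begin{proof}
Let $\lambda$ be the norm whose unit ball is $\{\xi:\sum_i\sqrt{1+\xi_i^2}\le c\}$. The point $x=x(u)$ is given by $\sinh x_i=u_i/\lambda(u)$. By the addition formula for $\cosh$, the condition $x+z\in K_c$ is equivalent to
\[
\sum_{i=1}^n\Bigl((\cosh z_i-1)\sqrt{\lambda(u)^2+u_i^2}+u_i\sinh z_i\Bigr)\le0.
\]
The left-hand side is a convex function of $u$, so Proposition~\ref{proposition:criterion} applies.
\end{proof}

After rescaling, $K_c$ tends to the Euclidean ball as $c\to n$, and to the cube as $c\to\infty$. We end with two questions.

\begin{question}
Is every generating set a Hausdorff limit of smooth and strictly convex generating sets?
\end{question}

\begin{question}
Does Proposition~\ref{proposition:strict} hold without central symmetry?
\end{question}

\end{document}
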